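\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}\newtheorem{df}[teo]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbf M_{n,k}}
\newcommand{\Te}{\mathcal T_{\mathbf e}}
\newcommand{\Cl}{\mathcal C_\lambda}
\newcommand{\mm}{\mathsf m}
\title{\textsc{From the Brownian Tree to the Circle:\\ Random Maps of Bounded Width}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A planar map has width at most $k$ if all its vertices are at distance less than $k$ from the outerface. We take a uniform map with $n$ vertices, width at most $k=k(n)$ and no inner face of degree one or two, and find the Gromov--Hausdorff scaling limit of its set of outer vertices. The limit is Aldous' Brownian tree if $k=o(n^{15/88})$, and a circle with finitely many random chords if $k$ is of order $n^{15/88}$. It is a plain circle from there until $k$ is within a power of $\log n$ of $n^{1/5}$, after which the outerface has polylogarithmic size. The case $k=1$ is Caraceni's theorem on outerplanar maps.
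\end{abstract}

\section{Introduction}

Aldous' continuum random tree \cite{Ald91,Ald93} describes the large-scale shape of many random structures besides trees. Among planar maps it arises when one face is much larger than the others: see \cite{CHK} for dissections and \cite{Bet,KR} for maps with a long boundary. We write $\Te$ for the tree coded by a normalised Brownian excursion $\mathbf e$, as in \cite{LG}.

Caraceni \cite{Car} proved that a uniform simple rooted outerplanar map with $n$ vertices, with distances divided by $\sqrt n$, converges to $\frac{7\sqrt2}{9}\Te$. Stufler \cite{Stu} extended this to subclasses and to random edge lengths. Stef\'ansson and Stufler \cite{SS} treated weighted faces, for which stable looptrees and the circle also appear. In these extensions the map stays outerplanar. Here we let the vertices move away from the outerface. We ask how far they can go before the tree disappears, and what takes its place.

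Our maps are rooted at a corner of the outerface, whose vertices are called \emph{outer}. A map has \emph{width at most $k$} if every vertex is at graph distance less than $k$ from an outer vertex (see \cite{BM} for this and related parameters). It is \emph{reduced} if all its inner faces have degree at least three. In a reduced map every loop and every pair of parallel edges encloses a vertex, so the reduced maps of width one are exactly the simple outerplanar maps. Let $\M$ be uniform among the finitely many reduced maps with $n$ vertices and width at most $k$. Let $\partial\M$ be its set of outer vertices, with the graph distance $d$ of the whole map.

We need one more family of limit spaces. For the length measure $dz$ on $\Te$, almost every point $z$ is visited by $\mathbf e$ at two times $z^-<z^+$. Given $\lambda>0$, take a Poisson process on $\Te\times\mathbb R_+$ with intensity $7\lambda y^6\,dz\,dy$. For each of its points $(z,y)$, join $z^-$ to $z^+$ by a chord of length $y$. Let $\Cl$ be the circle $\mathbb R/\mathbb Z$ with the distance given by shortest routes along arcs and chords. Bismut's decomposition of the excursion gives
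\begin{equation}\label{bismut}
\E\int_{\Te}F(z^+-z^-)\,dz=\int_0^1\frac{F(u)\,du}{\sqrt{8\pi u^3(1-u)}} .
\end{equation}
So the expected number of chords shorter than both arcs they subtend is $O(\lambda)$. In particular $\Cl$ is homeomorphic to a circle, and it equals $\mathbb R/\mathbb Z$ with probability tending to one as $\lambda\to0$.

\begin{teo}\label{main}
There are constants $C_1,C_2$ and numbers
\[
a_{n,k}\asymp \sqrt n\,k^{-31/15},\qquad L_{n,k}\asymp n\,k^{-5},\qquad \lambda_{n,k}\asymp n^{15/2}k^{-44}
\]
such that the following holds for every sequence $k=k(n)$. Convergence is in distribution for the Gromov--Hausdorff topology.
\begin{enumerate}
\item[(i)] If $k=o(n^{15/88})$, then $a_{n,k}^{-1}\,\partial\M\to\Te$. If $k=o(n^{15/92})$, the same holds for the set of all vertices of $\M$.
\item[(ii)] If $\lambda_{n,k}\to\lambda\in(0,\infty)$, so that $k\asymp n^{15/88}$, then $L_{n,k}^{-1}\,\partial\M\to\Cl$.
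\item[(iii)] If $k/n^{15/88}\to\infty$ and $k\le n^{1/5}/\log^{C_1}n$, then $L_{n,k}^{-1}\,\partial\M\to\mathbb R/\mathbb Z$.
\item[(iv)] If $k>n^{1/5}/\log^{C_1}n$, then $\partial\M$ has at most $\log^{C_2}n$ points with probability tending to one.
\end{enumerate}
For $k\le n^{1/6}$ and large $n$ we have $a_{n,k}=a_k\sqrt n$, where $a_k$ depends only on $k$.
\end{teo}

The case $k=1$ is the convergence proved in \cite{Car}, which identifies $a_1=7\sqrt2/9$. The first threshold comes from a balance. The outerface has length of order $n/k^5$. Distant parts of it can be joined through the interior only at bottlenecks, and there are about $\sqrt n\,y^7/k^9$ macroscopic bottlenecks of length at most $y$. With $y=n/k^5$, this number is of order one when $k\asymp n^{15/88}$. We do not treat simple maps when $k\ge2$, we do not remove the logarithmic margin between (iii) and (iv), and we find the normalising constants only up to bounded factors.

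In Sections \ref{trees} and \ref{moves} we code the map by a labelled tree, starting from the bijection of Bouttier, Di Francesco and Guitter \cite{BDG}, and read distances on that tree. The tree is a critical Galton--Watson tree confined between two walls, a model solved for uniform weights in \cite{walls}. We estimate it uniformly in $k$ in Sections \ref{gw} and \ref{pieces}. Section \ref{spine} deals with the Brownian tree. As in \cite{CHK,Car,Stu}, it rests on a law of large numbers along a spine, but the distances are now only approximately additive. Section \ref{chords} couples the outerface with $\Cl$, and Section \ref{final} combines the two results.

Throughout, $c,C$ are positive constants that do not depend on $n$ or $k$, and $\asymp$ means equality up to such constants. We may assume $k\le n$. We abbreviate ``with probability tending to one'' to w.h.p.

\section{Maps of bounded width and labelled trees}\label{trees}

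We first remove the condition on the faces.

\begin{lem}\label{reduce}
Let $n\ge2$. Among all maps with $n$ vertices and width at most $k$, choose one with probability proportional to $(2/9)^{\#\mathrm{edges}}$. Its vertex set, with the graph distance and the subset of outer vertices, has the same law as that of $\M$.
\end{lem}

\begin{proof}
Delete the loops that enclose no vertex, then collapse each inner face of degree two to an edge. This gives a reduced map, and changes neither the distances nor the outer vertices. To reverse the operation, replace each edge by a non-empty bundle of parallel edges, then insert a non-crossing system of loops in each corner. The root corner receives two systems, one on each side of the new root. The systems have total weight $\sum_j\mathrm{Cat}(j)(2/9)^j=3/2$. As there are two corners per edge, the bundles have total weight $\sum_{j\ge1}(\frac29\cdot\frac94)^j=1$. So every reduced map receives weight $3/2$.
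\end{proof}

From now on we work with this weighted map.

\begin{df}
A \emph{labelled tree} is a rooted plane tree $T$ with labels in $\{0,\dots,k\}$ that differ by at most one along each edge. The \emph{level} of a vertex is the larger of its label and $1$. A vertex is \emph{white} if its label is $0$, or if its label is at least $2$ and exceeds that of a neighbour. We write $|T|$ for the number of white vertices and $\#T$ for the number of all vertices.
\end{df}

Corners are numbered in contour order, the root corner being counted at both ends. A vertex $v$ has first corner $v^-$, last corner $v^+$ and subtree $T_v$. Suppose that the root has label $0$, and let $\alpha$ be a corner. For $j\ge2$ at most the level of $\alpha$, let $s_j(\alpha)$ be the vertex from which the contour, started at $\alpha$, first steps down to level $j-1$. Let $s_1(\alpha)$, the \emph{foot} of $\alpha$, be the first vertex of label $0$ met at or after $\alpha$. All these vertices are white.

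\begin{prop}\label{bij}
Maps of width at most $k$ are in bijection with labelled trees with root label $0$. Vertices correspond to white vertices, outer vertices to those of label $0$, and edges to edges, as follows. An edge from level $j+1$ to level $j$, descended from the corner $\alpha$, corresponds to an edge $s_{j+1}(\alpha)s_j(\alpha)$. An edge between $v$ and its parent, both of level $j$, corresponds to an edge $s_j(v^-)s_j(v^++1)$.
\end{prop}

\begin{proof}
We recall the bijection of \cite{BDG} for a map whose vertices are labelled by their distance to a marked vertex. It gives a plane tree, the mobile, with a labelled white vertex for each unmarked vertex and a black vertex for each face. A black vertex carries the labels around its face, a closed path with steps in $\{-1,0,1\}$. In contour order, it has an edge to a white vertex of label $i$ for each step from $i$ to $i-1$, and an edge flagged $i$, to another black vertex, for each step from $i$ to $i$. All such trees with smallest label $0$ occur. To recover the map, join each white corner of label $i$ to the next white corner of label $i-1$, and join the two sides of an edge flagged $i$ to the next white corners of label $i$. The marked vertex serves for label $0$.

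Replace each black vertex by its closed path. Attach the white edges at the starting points of the down steps, and contract each flat step to the end of its flagged edge. Glue each up step to the first later down step that returns to the same label. The path folds into a tree. One vertex of this tree has no lower neighbour. Each of the others has one lower neighbour, and one white neighbour with its own label. Now contract all edges leading to white vertices.

We obtain a tree with labels differing by at most one along edges, in which the white vertices are those with a lower neighbour. White corners have become the down steps of the contour, and the sides of flagged edges its flat steps, in the same order. The operation is invertible. At a vertex with a lower neighbour, divide the edges into consecutive groups, each beginning with its only descending edge, and pull each group away from a central white vertex.

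Given a map with an outerface and at least one edge, join all its outer corners to a new marked vertex. This gives every pointed map in which the faces around the marked vertex are triangles with labels $0,1,1$. In the tree, this condition says that the vertices of label $0$ are leaves, and that around each of their neighbours these leaves alternate with edges leading to label $1$. Delete the leaves, give their neighbours the label $0$, and root the tree at the corner left by the root corner of the map. The rules for edges become those of the statement. A white vertex of label $j\ge2$ is at distance $j-1$ from the outer vertices, so the width is at most $k$ exactly when all labels are. The one-vertex map corresponds to the one-vertex tree.
\end{proof}

A similar coding, with local maxima in place of local minima, is due to Ambj\o rn and Budd \cite{AB}; see also \cite{BFG}.

\section{Reading geodesics on the tree}\label{moves}

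Consider pairs $(\alpha,j)$, where $\alpha$ is a corner and the \emph{height} $j$ lies between $1$ and the level of $\alpha$. We allow the following \emph{moves} between pairs, in both directions.
\begin{itemize}
\item From $(\alpha,j)$ to $(\alpha,j+1)$, at cost $1$.
\item From $(\alpha,j)$ to $(\alpha+1,j)$, at cost $1$ if $\alpha$ has label $0$ and at no cost otherwise.
\item A \emph{jump} from $(\alpha,j)$ to $(\alpha',j)$, where $\alpha,\alpha'$ are corners of one vertex $v$ of level $j$. It is allowed at no cost if $v$ has label $0$, or if both corners are followed by a step to a lower level. It is allowed at cost $1$ if $\{\alpha,\alpha'\}=\{v^-,v^+\}$ and the parent of $v$ has level $j$.
\end{itemize}

\begin{lem}\label{cost}
The distance $d(s_j(\alpha),s_{j'}(\alpha'))$ is the least cost of a sequence of moves from $(\alpha,j)$ to $(\alpha',j')$.
\end{lem}

\begin{proof}
By Proposition \ref{bij}, a free move does not change the vertex $s_j(\alpha)$, a move of cost $1$ follows an edge, and every edge is followed by such a move. Two pairs that give the same vertex are joined by free moves: slide both forward to the corners that define this vertex, then jump.
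\end{proof}

Write $B$ for the number of corners of label $0$ in a tree or a contour interval, the last corner excluded. The feet of the two ends of an interval are at distance at most $B$.

Let $\Gamma(v)$ be the set of all vertices $s_j(v^\pm)$. A sequence of moves can enter or leave $[v^-,v^+]$ only through $v^\pm$, and the corresponding path is then in $\Gamma(v)$. If $v$ and its parent both have label $b$, then
\begin{equation}\label{gate}
\operatorname{diam}\Gamma(v)\le 2b .
\end{equation}

For $b\ge2$, a \emph{$b$-run} is a contour interval made of the complete contours of some disjoint subtrees with root label $b$, its \emph{slices}, and of corners of level at least $b$. A \emph{crossing} of the run is a sequence of moves that leads from its first corner to its last, stays in it, and has all heights less than $b$. At such heights, a jump that starts in the run ends in the same slice.

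\begin{lem}\label{deep}
Let $h\ge0$. The cost of a crossing whose heights all exceed $h$ is at least the number of slices that contain the label $h$.
\end{lem}

\begin{proof}
The crossing visits the first and last corners of the slices in order. If the slice $T_w$ contains the label $h$, then $s_j(w^-)\in T_w$ and $s_j(w^+)\notin T_w$ for all $h<j<b$. So the passage from $w^-$ to $w^+$ is not free.
\end{proof}

\section{The Galton--Watson tree between two walls}\label{gw}

Give a labelled tree the weight $z^{|T|}(2/9)^{\#T-|T|}$. Let $z_k$ be the radius of convergence of the total weight of the trees with root label $0$. A direct computation gives $z_1=1/36$, so $z_k\le1/36$.

To make the weights depend on labels alone, we allow a non-white vertex of label $i\ge2$ either to keep its label, with weight $z$, or to take the label $i+\frac12$, with weight $2/9-z$. Its level remains $i$. The labels are now $0,1,2,\frac52,3,\dots,k+\frac12$. Two labels may be neighbours, written $a\sim a'$, if $|a-a'|\le\frac12$ or if they are consecutive integers. Note that a path cannot pass an integer label without visiting it. A vertex of label $a$ has weight $t_a$, equal to $z$ for integers $a\neq1$, to $2/9$ for $a=1$ and to $2/9-z$ for half-integers. The total weights $r_a$ of the trees with root label $a$ form the least positive solution, if there is one, of
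\begin{equation}\label{system}
\frac{t_a}{r_a}+\sum_{a'\sim a}r_{a'}=1,
\end{equation}
where $r$ is zero outside the set of labels.

For $k=\infty$ there are explicit solutions, of the type found in \cite{AB,BFG}. For $0<p<1$ put $\nu=1/(2+2p+2p^2)$. Let $\bar t_a$ be $\nu^2p^3(2+p)$ for integers $a\ne1$ and $\nu^2(1-p)(1+p)^3$ for half-integers, and let $\bar t_1=\nu^2(1+2p)$ be the sum of these two values. Put
\begin{gather*}
U(y)=p^2\nu\Big(1-\frac{1+p}{y(y+p)}\Big),\qquad V(y)=(1-p^2)\nu\Big(1-\frac{p}{(y+p)(y+1)}\Big),\\
\bar r_0=\frac{2p^3\nu}{1+2p},\qquad \bar r_1=U(1+2p)+V(1+2p)=\frac{(2+3p)\nu}{2+4p},\\
\bar r_i=U(i+2p),\qquad \bar r_{i+1/2}=V(i+2p)\qquad(i\ge2).
\end{gather*}
Then $\bar r$ solves \eqref{system} with weights $\bar t$ and $k=\infty$. At the labels $0$ and $1$ this is a direct check. At the others it is an identity in $y$, in which all residues cancel.

As $p$ goes from $1/5$ to $2/5$, the half-integer weight goes from above $2/9$ to below $7/36$. The value $p=1/5$ shows that $z_k\ge c$. From now on $z=z_k$, and $p\in[1/5,2/5]$ is chosen so that $t$ and $\bar t$ agree on half-integers. Then $t_a=\bar t_a+\epsilon$ on integers. Here $\epsilon\ge0$, since otherwise we would have $t\le\bar t$ for some $z>z_k$.

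For $z<z_k$ equation \eqref{system} gives $r_a\le1$, and this persists at $z_k$ by Fatou's lemma. Let $\PP_a$ be the law on trees with root label $a$ that is proportional to the weight. It is a Galton--Watson law. A vertex of label $a$ produces its children one at a time, the next one having label $a'\sim a$ with probability $r_{a'}$, and it stops with probability $t_a/r_a$. The mean matrix has entries $\mm_{aa'}=r_ar_{a'}/t_a\asymp1$ for $a\sim a'$. Its spectral radius is at most $1$, because the tree is finite. It is not less than $1$, or the implicit function theorem would solve \eqref{system} beyond $z_k$. So there is a positive vector $\phi$ with $\mm\phi=\phi$. Our map is coded by $T$ under $\PP_0(\,\cdot\mid|T|=n)$.

Give the edge $a\sim a'$, loops included, the conductance $g_{aa'}=r_a\phi_ar_{a'}\phi_{a'}$. We use standard facts on electrical networks \cite{LP}.

\begin{prop}\label{eigen}
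We can normalise $\phi$ so that
\[
\phi_a\asymp(1+a)^4\quad(a\le3k/4),\qquad \phi_{a'}\le C\phi_a\quad(k/2\le a\le a'),
\]
and so that the effective resistance between an integer $1\le y\le k/4$ and $\lfloor k/2\rfloor$ is $y^{-7}(1+O(y^{-1}+y^2k^{-2}))$.
\end{prop}

\begin{proof}
We may assume that $k$ is large. Add an auxiliary label $-1$ next to $0$. Let $(\rho_a,f_a)$ be $(\nu,1)$ for $a=\pm1$, $(p^2\nu,p)$ for other integers, and $((1-p^2)\nu,1-p)$ for half-integers. All other sequences are zero at $-1$. We have $\bar r<\rho$ and, for $a\ge0$,
\begin{equation}\label{flat}
\frac{\bar t_a}{\rho_a}+\sum_{a'\sim a}\rho_{a'}=1,\qquad \sum_{a'\sim a}f_{a'}=\frac{\bar t_a}{\rho_a^2}f_a .
\end{equation}
Put $\mathcal Lu_a=\sum_{a'\sim a}f_{a'}(u_{a'}-u_a)$. This is the generator of a walk with conductances $f_af_{a'}\asymp1$, which leaves an interval of length $I$ in mean time $O(I^2)$.

\emph{A lower bound on $r$.} Consider the Galton--Watson tree defined by $\bar r$ and $\bar t$, with mean matrix $\bar\mm$. By \eqref{flat} we have $\bar\mm(f/\bar r)<f/\bar r$, so the tree is finite if its labels are bounded. Its probability of reaching $k+1$ is the least solution of $Q=\bar\mm Q/(1+\bar\mm Q)$ with $Q_{k+1}=1$. For large $C$, the function $Q_a=C(k+2-a)^{-2}f_a/\bar r_a$ satisfies $\bar\mm Q\le Q(1+Q)$, so it is a supersolution. Indeed, first-order terms cancel for $a>2$, and for $a\le2$ they are absorbed by the strict inequality. Since $t\ge\bar t$, we obtain
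\begin{equation}\label{lower}
r_a\ge\bar r_a-C(k+2-a)^{-2}.
\end{equation}

\emph{An upper bound on $r$.} Let $u=(r-\rho)/f$. Subtracting \eqref{flat} from \eqref{system} gives
\[
-\mathcal Lu_a=r_a^{-1}\big(\bar t_a(r_a/\rho_a-1)^2+t_a-\bar t_a\big)\asymp u_a^2+\epsilon\mathbf 1_{a\in\mathbb Z}.
\]
So $u$ is superharmonic, and $u\ge-Ck^{-2}$ on $[k/9,8k/9]$ by \eqref{lower}. Let $u^*$ be the maximum of $u_+$. Stopping the walk at the maximum point, or near $k/8$ or $7k/8$, shows that $u\ge cu^*-Ck^{-2}$ on $[k/4,3k/4]$. Running it from the middle of this interval until it leaves gives
\[
u^*\ge-Ck^{-2}+ck^2\big((cu^*-Ck^{-2})_+^2+\epsilon\big).
\]
Hence $u^*\le Ck^{-2}$ and $\epsilon\le Ck^{-4}$.

Next, $\delta=r-\bar r$ satisfies $\sum_{a'\sim a}\delta_{a'}=\bar t_a\delta_a/(r_a\bar r_a)+O(k^{-4})$. As $r\bar r\le\rho^2(1+Ck^{-2})$, the function $v=\delta_+/f$ satisfies $\mathcal Lv\ge-Ck^{-2}v-Ck^{-4}$. We already know that $v_a\le C(k^{-2}+(1+a)^{-2})$. The maximum principle on $[-1,ck]$, with $c$ small, improves this to $v\le Ck^{-2}$. Thus $r=\bar r+O(k^{-2})$ on $[0,(1-c)k]$, for each fixed $c>0$.

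\emph{The eigenvector.} The vector $F=r\phi$ solves $\sum_{a'\sim a}F_{a'}=t_aF_a/r_a^2$. Let $\chi$, with $\chi_0=1$, solve the same equation with $\bar t$ and $\bar r$. By \eqref{flat} and the maximum principle, $\chi$ is positive and $\chi/f$ increases along the integers. Differentiating the identities for $U$ and $V$ gives another solution at the labels $a>2$, namely $\psi_i=U'(i+2p)$, $\psi_{i+1/2}=V'(i+2p)$. It is a constant times $f_aa^{-3}(1+O(1/a))$. The ratio $\chi/\psi$ is unbounded, and harmonic for the conductances $\psi_a\psi_{a'}$. Adding resistances in series shows that $\chi_a$ is a constant times $f_aa^4(1+O(1/a))$. These constants are positive and continuous in $p$.

Now $w=F/\chi$ satisfies $\sum_{a'\sim a}\chi_a\chi_{a'}(w_{a'}-w_a)=O(k^{-2})\chi_a^2w_a$ on $[0,(1-c)k]$. The walk with conductances $\chi_a\chi_{a'}$ reaches an integer $i$ from below in mean time $O(i^2)$. So $w_a=w_0(1+O(a^2/k^2))$ for $a\le ck$. On a short interval of length $ck$ away from both walls, $w$ differs from the harmonic function with the same boundary values by a small fraction of its maximum. Its values on the middle half are therefore comparable to that maximum. Chaining such intervals gives $w\asymp w_0$ on $[0,(1-c)k]$.

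Finally $\mathcal L(F/f)\ge-Ck^{-2}F/f$ everywhere, and $F_{k+1}=0$. For $a\ge(1-c)k$ the maximum principle gives $F\le CF_a$ on $[a,k+1]$. The resistance formula follows by summing in series, using $g_{aa'}=\chi_a\chi_{a'}w_aw_{a'}$.
\end{proof}

The next lemma bounds the cost of conditioning. It adapts an argument of Janse van Rensburg for lattice trees \cite{JvR}.

\begin{lem}\label{cond}
For $n\ge2$ we have $\PP_0(|T|=n)\ge e^{-C\log^2n}$ and $\PP_0(\#T>Cn\mid|T|=n)\le e^{-n}$.
\end{lem}

\begin{proof}
We use integer labels. Let $W_n$ be the total weight of the trees with root label $0$ and $|T|=n$. Making one root the last child of another shows that $W_{n+n'}\ge W_nW_{n'}$. So $W_n\ge z_k^n$ and $W_n^{1/n}\to1$. The solution with $p=1/5$ shows that the total weight is bounded for a fixed $z>0$ and a fixed non-white weight larger than $2/9$. The second claim follows.

Let $n\ge100$ and $\#T\le Cn$. Split $T$ at a centroid into two trees that share one vertex, each with between $n/3-1$ and $2n/3+1$ white vertices. If one of them has no label $0$, lower its labels until the smallest is $1$; this does not change its white vertices. Attach a new root of label $0$ to each tree, at a vertex of smallest label. The weight changes by a bounded factor, and $T$ is recovered by choosing three corners. Hence, for an absolute constant $\kappa$,
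\[
W_n\le n^{\kappa}W_{n_1}W_{n_2}\quad\text{for some } n_1,n_2\in[n/3,2n/3+2] \text{ with } n_1+n_2\ge n .
\]
Let $I\ge100$. If $W_n\le e^{-n/I}n^{-2\kappa}$ for all $n\in[I/3,I]$, induction gives the same bound for all larger $n$, which contradicts $W_n^{1/n}\to1$. So every such interval contains an $i$ with $W_i\ge e^{-1}I^{-2\kappa}$. Any $n$ is a sum of $O(\log n)$ such integers and fewer than $100$ ones. Since $r_0\le1$, the first claim follows.
\end{proof}

Call an event \emph{overwhelming} if it fails with probability $O(e^{-c\log^3n})$. Write $X\prec s$ if $|X|\le s\log^Cn$ is overwhelming for some $C$. Such bounds survive polynomially many unions and, by Lemma \ref{cond}, the conditioning on $|T|=n$. Suppose that $X_i\ge0$ are i.i.d., with $X_1\prec s$, $s\ge1$ and $\E X_1^2\le n^C$. Truncation and Bernstein's inequality give, for $q\le n^C$,
\begin{equation}\label{bern}
\sum_{i\le q}(X_i-\E X_i)\prec\sqrt{qs\,\E X_1}+s .
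\end{equation}

\section{Cutting the tree into pieces}\label{pieces}

Let $(X_i)$ be the Markov chain with transitions $\mm_{aa'}\phi_{a'}/\phi_a$. It is the random walk on the network $g$. Build a \emph{spine} with labels $X_0=a,X_1,\dots$, and graft independent trees of law $\PP_{X_i}$ on both sides of its $i$th vertex. Call this law $\hat\PP_a$. If the spine is stopped at step $i$, with a single tree grafted at its end, a comparison of weights gives the usual formula (see \cite[Lemma 1]{Mie})
\begin{equation}\label{many}
\E_a\sum_{v\text{ in generation }i}F(T,v)=\phi_a\,\hat\E_a\big[F/\phi_{X_i}\big].
\end{equation}

Put $x=k^{13/15}$. Let $k$ exceed a large constant $k_0$, and fix an integer $b\in[x/2,k/2]$. A \emph{gate} is a vertex of label $b$ whose parent has label $b$. Cutting $T$ at its gates divides it into \emph{pieces}. The gates at which a piece stops are its \emph{tips}. Let $\xi$ be the number of tips of a piece, $S$ the number of its vertices, tips excluded, that are white, and $\beta$ the number of its oriented edges starting from label $0$. Both $S$ and $\beta$ add up over the pieces, to $|T|$ and $B$. In depth-first order, the pieces after the first are the initial terms of an i.i.d.\ sequence, distributed as the first piece under $\PP_b$.

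\begin{lem}\label{moments}
Put $K=k^{13}/b^{11}$. In (a)--(c) we consider the first piece under $\PP_a$, for any label $a$.
\begin{enumerate}
\item[(a)] The number $Z\ge\xi$ of its non-root vertices of label $b$ satisfies $Z\prec K$ and $\E_aZ^2\le CK\phi_a/\phi_b$. Moreover $\E_b\xi=1$ and $\sigma^2:=\E_b\xi(\xi-1)\asymp K/b$.
\item[(b)] Its number of vertices is $\prec(k^9/b^7)^2$, and $\mu:=\E_bS\asymp k^5/b^4$.
\item[(c)] We have $\beta\prec1$ and $\E_b\beta\asymp\E_b\beta^2\asymp b^{-4}$.
\item[(d)] If $b\le k/4$ and $0\le h<b$ is an integer, then $\PP_b(T\text{ contains the label }h)\ge c(1+h)b^{-3}$.
\item[(e)] For the whole tree, $\E_b\min(B,k^{13}/b^{14})\le Cb^{-3}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G(a,a')$ be the mean number of vertices of label $a'$ in the first piece, tips excluded. By \eqref{many},
\[
G(a,a')=t_{a'}\phi_a\phi_{a'}R(a,a'),
\]
where $R$ is the Green function of the network in which the loop at $b$ leads to the ground. If $a\le b\le a'$, then $R(a,a')=1/g_{bb}\asymp b^{-8}$. In general $R(a,a')$ is at most $R(a,a)$ and $R(a',a')$, and Proposition \ref{eigen} gives
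\begin{equation}\label{green}
R(a,a)\le C(1+a)^{-7}\quad(a\le b),\qquad \phi_a^2R(a,a)\le Ck^8/b^7\quad\text{(all $a$)}.
\end{equation}
In particular $\sum_{a'}G(a,a')\le Ck^9/b^7$ and $\sum_a\phi_a^3R(a,a)\le Ck^{13}/b^7$.

Let $Z$ count the edges of the piece whose ordered pair of labels lies in a given set, and put $e_a=\E_aZ$. We claim that if $e\le K'$ and $G(e^2)\le K'e$, with $K'\ge1$, then
\begin{equation}\label{mgf}
\E_a(1+s)^Z\le1+se_a+Cs^2G(e^2)_a\qquad(0\le s\le c/K').
\end{equation}
The left side is the least solution $F\ge1$ of $F_a=1/(1-\sum_{a'}\mm_{aa'}(F_{aa'}-1))$. Here $F_{aa'}$ is $F_{a'}$, or $1$ if the child is a tip, multiplied by $1+s$ if the edge is counted. Insert the right side of \eqref{mgf}, which is at most $1+2se$. The sum is then at most
\[
se_a+Cs^2\big(G(e^2)_a-e_a^2\big)+C's^2e_a^2 .
\]
The last term comes from counted edges, which start only at labels with $e_a\ge c$, and $C'$ does not depend on $C$. Since $1/(1-u)\le1+u+2u^2$ for small $u$, we have a supersolution when $C$ is large and $c$ is small. This proves \eqref{mgf}. It follows that $Z$ has an exponential tail on the scale $K'$, that $\E_aZ^2\le CK'e_a$, and that $\E_a\binom Z3\le CK'G(e^2)_a$.

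For $Z=\xi$ we have $e=\phi/\phi_b$, and for the variable in (a) we have $e\asymp\phi/\phi_b$. In both cases $K'=CK$ works, by \eqref{green}. The second-order term of the recursion gives $\sigma^2=2G(e^2)_b\asymp k^{13}/b^{12}$. If $Z$ counts all edges, then $e\asymp G1$ and $K'=C(k^9/b^7)^2$ works. A vertex of integer label other than $1$ is white with probability at least $c$, so $\mu\asymp\sum_aG(b,a)\asymp k^5/b^4$.

Now let $Z$ count the non-root vertices of label $h<b$, so that $e_a\asymp G(a,h)$. The strong Markov property gives $R(a,a')R(a',h)\le R(a,h)R(a',a')$. Splitting the sum below at $a'=b$, we get
\[
\frac{G(e^2)_a}{e_a}\le C\phi_h\sum_{a'}\phi_{a'}^3R(a',a')R(a',h)\le C(1+h)^3+C(1+h)^4\frac{k^{13}}{b^{15}} .
\]
The right side also bounds $e$, so it can serve as $K'$. The cases $h=0,1$ give (c). For (d), use the pieces cut at $\lfloor k/2\rfloor$ and start from the label $b$. Then $\E_bZ\asymp(1+h)^4b^{-3}$ and $\E_bZ^2\le C(1+h)^3\E_bZ$, and the second moment method applies.

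For (e), let $m=k^{13}/b^{14}$ and $v=1-\E_be^{-B/m}$. Decomposing at the first piece gives $1-v=\E_b[e^{-\beta/m}(1-v)^\xi]$, and so
\[
\Phi(v):=\E_b(1-v)^\xi-1+v\le Cb^{-4}/m .
\]
Since $\E_b\binom\xi3\le CK\sigma^2$, we have $\Phi(s)\ge\sigma^2s^2/4$ for $s\le c/K$. By convexity, $\Phi(s)\ge cs/b$ for larger $s$. Hence $mv\le Cm/K+Cb^{-3}\le Cb^{-3}$.
\end{proof}

For $k\le k_0$ we take $b=0$. The pieces are then subcritical Galton--Watson trees with boundedly many types, and all the scales in (a)--(c) are of order one.

Put $\eta=k^9(b\vee1)^{-7}n^{-1/2}$ and $H=\sqrt{n/\mu}/\sigma\asymp(b\vee1)/\eta$. Condition on $|T|=n$, and number the pieces $0,\dots,N$. If $\eta\le\log^{-C}n$, then Lemma \ref{moments} and \eqref{bern}, applied to $S$ and to $\xi(\xi-1)$, give
\begin{equation}\label{emp}
\frac{N\mu}{n}-1\prec\eta,\qquad \frac{1}{N\sigma^2}\sum_i\xi_i(\xi_i-1)-1\prec\eta,\qquad \frac{\max_i\xi_i}{\sigma\sqrt N}\prec\eta .
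\end{equation}
Given the first piece and the unordered collection of the others, all ways of assembling them are equally likely. Let $\mathcal R$ be the resulting tree of pieces.

Let $\mathcal S_J$ be the plane subtree of $\Te$ spanned by the root and $J$ uniform points. By \cite{Ald91,Ald93}, $2\mathcal S_J$ has the following line-breaking construction. Cut $\mathbb R_+$ at the points of a Poisson process of intensity $t\,dt$, and glue the first $J$ segments in turn, each at a uniform point and on a uniform side of the tree built so far. The next lemma is a quantitative form of the discrete analogue, for which see \cite{ABDMM,BR}.

\begin{lem}\label{line}
Fix pieces with $\xi_0,\dots,\xi_N$ tips, $\sum\xi_i=N$, and assemble them uniformly on piece $0$. Put $\hat\sigma^2=N^{-1}\sum\xi_i(\xi_i-1)$ and $\hat H=\sqrt N/\hat\sigma$. Suppose that $\hat\sigma\ge c$, $J\to\infty$ and $\max\xi_i\le J^{-100}\hat\sigma\sqrt N$. Before the assembly, choose $J$ distinct non-root pieces, and mark a fraction $\Lambda/(2\hat H)$ of the tips, where $\Lambda\le J$.

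The subtree spanned by the root and the chosen pieces, with lengths divided by $2\hat H$, can be coupled with $\mathcal S_J$ carrying a Poisson process of rate $\Lambda$ so that the following holds w.h.p. The two trees have the same plane shape, and corresponding edges have lengths within $J^{-2}$. Outside piece $0$, the marked tips on the subtree match the Poisson points edge by edge, lie in no branching piece, and agree with independent uniform choices among the marked tips. If $J\ge\log^4N$, every piece is within $o(\hat H)$ of the subtree.
\end{lem}

\begin{proof}
Suppose that part of the assembly is known, with $I$ free tips in all and $F$ of them in the component of the root. By the cycle lemma there are $F(I-1)!$ completions. Hence we can reveal the ancestors of the chosen pieces as follows. Draw a uniform free tip, leaving out one fixed free tip of the root component. If it belongs neither to that component nor to the current branch, attach the branch to it and draw again. Otherwise glue the branch to a uniform free tip of the root component, and pass to the next chosen piece.

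Generate the draws from i.i.d.\ uniform tips, skipping those that are not allowed. Among the first $J\hat H$, w.h.p.\ at most $J^3$ fall in a piece met before, none of these is marked, and no draw falls in the root piece or a chosen piece. A uniform tip has on average $\hat\sigma^2/2$ tips of its piece on each side, with second moment at most $\hat\sigma^2\max\xi_i$. By Kolmogorov's inequality, w.h.p.\ the first $t\hat H$ draws leave $(t/2+O(J^{-40}))\hat\sigma\sqrt N$ free tips on each side, for all $t\le J$.

So, on the time scale $\hat H$, branches end at rate $t+O(J^{-40})$, and marked tips are drawn at rate $\Lambda/2$. The position and side of each gluing have a distribution function within $O(J^{-30})$ of the uniform one. These are the rules of the line-breaking construction. In that construction the total length is asymptotic to $\sqrt{2J}$, and w.h.p.\ all cut points, gluing points and Poisson points are at least $J^{-10}$ apart. We can therefore couple the two processes step by step. The pieces that are met contain on average $O(J^2\max\xi_i)$ marked tips, so w.h.p.\ no gluing after the first uses one.

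At the end the root component has at least $c\sqrt J N/\hat H$ free tips. The distance from any other piece to it is dominated by a geometric variable of mean $C\hat H/\sqrt J$. A union bound gives the last claim.
\end{proof}

\section{Distances along the spine}\label{spine}

The following law of large numbers will be used twice.

\begin{lem}\label{lln}
For $0\le i<j\le q\le n$, let $D_{i,j}=D(Y_{i+1},\dots,Y_j)\ge0$, where the $Y_i$ are i.i.d.\ and $\E D_{i,j}^2\le n^C$. Suppose that $D_{0,1}\prec s$ and $D_{i,j}-D_{i,h}-D_{h,j}\prec s$ for all $i<h<j$, where $s\ge1$. With $l=\lceil q^{1/3}\rceil$, we have $D_{0,j}-j\,\E D_{0,l}/l\prec sq^{2/3}$ for all $j\le q$.
\end{lem}

\begin{proof}
Cut $[0,j]$ into blocks of length $l$. The cuts contribute $\prec sq/l$ and the incomplete block $\prec sl$. The complete blocks are i.i.d.\ and $\prec sl$, so by \eqref{bern} their sum fluctuates by $\prec s\sqrt{ql}$.
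\end{proof}

In this section $b=\lfloor x\rfloor$, or $b=0$ if $k\le k_0$. Thus $K\asymp x^4$, $\sigma^2\asymp x^3$ and $\eta\asymp k^{44/15}/\sqrt n$.

Under $\hat\PP_b$, let $v_0$ be the root, which we treat as a gate, and let $v_1,v_2,\dots$ be the gates on the spine. The portions of the tree between successive $v_i$ are i.i.d. Let $D_{i,j}$ be the least cost of a sequence of moves from $v_i^\pm$ to $v_j^\pm$, at any heights. An optimal sequence can be kept between these corners, so $D_{i,j}$ depends only on the portions between $v_i$ and $v_j$. In any finite tree containing them, it equals $d(\Gamma(v_i),\Gamma(v_j))$. By \eqref{gate},
\[
D_{i,h}+D_{h,j}\le D_{i,j}\le D_{i,h}+D_{h,j}+2b\qquad(i<h<j).
\]
Fekete's lemma gives a number $\gamma$ with $\gamma j-2b\le\hat\E_bD_{0,j}\le\gamma j$.

\begin{lem}\label{gamma}
We have $\gamma\asymp1$, and $D_{0,j}\prec x$ for $j\le\lceil x\rceil$.
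\end{lem}

\begin{proof}
Follow the outerface around a piece, and pass each tip $w$ either along the outerface or through $\Gamma(w)$. This shows that the feet of all corners of the piece are within
\begin{equation}\label{follow}
Y=\beta+\sum_{w\text{ a tip}}\min(B(T_w),2b)
\end{equation}
of the foot of its first corner. There are $\prec x^4$ tips. Given the piece, their terms are independent and have mean $O(x^{-3})$, by Lemma \ref{moments}(e). So $Y\prec x$, whatever the root label.

A piece on the spine is biased by $\xi$, which preserves bounds of the form $\prec$. We have $D_{0,j}\le Y_1+\dots+Y_j$, where $Y_i$ is \eqref{follow} for the $i$th such piece, restricted to the tips on the left of the spine. These variables are i.i.d., with mean at most $(\E_b\xi^2\,\E_b\beta^2)^{1/2}+C\sigma^2x^{-3}\le C$. This gives $\gamma\le C$ and, by \eqref{bern}, the second claim.

It remains to show that $\hat\E_bD_{0,1}\ge c$. If $b=0$, then $D_{0,1}\ge1$. Otherwise the chain reaches $3b$ before $v_1$ with probability of order $x^{-7+14}/x^{8}=1/x$. Consider the stretch of the spine from that moment until just before it hits $2b$. Its left and right sides are $2b$-runs, whose slices start at the first vertices of label $2b$ in the grafted trees.

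Given the chain, the numbers of slices on the two sides are independent. Each has mean $W=\sum\phi_{X_i}/\phi_{2b}$, the sum being over the stretch. Each has variance at most $Cx^4W$, by Lemma \ref{moments}(a) applied to $2b$. The mean of $W$ is of order $x^{-7}\sum_a\phi_a^3/\phi_{2b}\asymp x^4$. By \eqref{green} it is $O(x^4)$ from any starting label, so the Markov property gives $\hat\E W^2\le Cx^8$. Two applications of the Paley--Zygmund inequality show that both runs have at least $cx^4$ slices with probability at least $c$. By Lemma \ref{moments}(d), with conditional probability at least $1/2$ both then have $cx$ slices containing the label $0$.

A sequence of moves from $v_0^\pm$ to $v_1^\pm$ with cost less than $b$ stays below height $2b$. No jump at such heights gets round the two runs, so it crosses one of them. On our event, Lemma \ref{deep} therefore gives $D_{0,1}\ge cx$. The event has probability at least $c/x$.
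\end{proof}

Define $a_k=2\gamma/(\sigma\sqrt\mu)$. Then $a_k\asymp k^{-31/15}$ and $a_k\sqrt n=2\gamma H$.

\begin{prop}\label{crt}
There is a constant $A$ such that, if $n\ge k^{88/15}\log^An$, then $(a_k\sqrt n)^{-1}\partial\M$ converges in distribution to $\Te$.
\end{prop}

\begin{proof}
For large $A$, the estimates \eqref{emp} allow us to apply Lemma \ref{line} with $J=\lceil\log^4n\rceil$ and no marks. Hence $\mathcal R/(2H)\to\Te$. In particular $\mathcal R$ has height at most $H\log n$ w.h.p.

Group the portions of the spine in batches of $\lceil x\rceil$. Lemmas \ref{lln} and \ref{gamma} give
\[
D_{0,j}-\gamma j\prec x^{1/3}H^{2/3}\asymp H\eta^{1/3}\qquad(j\le H\log n).
\]
By \eqref{many}, the expected number of gates $j$ generations of $\mathcal R$ below a given gate for which this bound fails equals the probability that it fails on the spine. Take a union bound over $j$ and the first $Cn$ gates, and use Lemma \ref{cond}. The bound then holds w.h.p.\ for all related gates of the conditioned tree.

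Let $\pi_u$ be the foot of the first corner of the piece $u$. By \eqref{follow}, the outer vertices in $u$ are within $\prec x$ of $\pi_u$, and so is $\pi_{u'}$ for each child $u'$ of $u$. Let $u,v$ be unrelated pieces, with last common ancestor $w$. Any path from $\pi_u$ to $\pi_v$ meets the set $\Gamma$ of the gate of $w$ that leads to $u$, so it passes within $\prec x$ of $\pi_w$. Altogether
\[
\max_{u,v}\big|d(\pi_u,\pi_v)-\gamma\,d_{\mathcal R}(u,v)\big|\le H\eta^{1/3}\log^Cn
\]
w.h.p., and the $\pi_u$ are dense in $\partial\M$ up to the same error. For large $A$ this error is $o(H)$.
\end{proof}

\section{Distances along the outerface}\label{chords}

Put $\omega=n/k^5$, so that $\omega/x=n/k^{88/15}$. In this section we assume that
\begin{equation}\label{range}
\log^{A'}n\le\omega\le x\log^{A+1}k ,
\end{equation}
which implies $\log k\asymp\log n$. Set
\[
b=\lfloor x\log^{A+2}k\rfloor,\quad q=\lceil\log^{A''}k\rceil,\quad J=q^4-1,\quad m=\lceil J^{-1}\min(x,\omega)\log^{A+3}k\rceil .
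\]
The exponents in the factors $\log^Cn$ below may depend on $A$, but not on $A'$ or $A''$. We take $A''$ so large that all these factors are less than $q^{1/100}$ and $m\le k^{13}/b^{14}$. We then take $A'$ so large that $m\ge J^3$.

For a $b$-run, let $D$ be the least cost of a crossing, and $\bar D$ the least cost of a crossing that starts and ends at height $1$. Both depend only on the sequence of slices, and $D\le\bar D\le B$. Under concatenation, $D$ is superadditive and $\bar D$ is subadditive. Call a run \emph{good} if its slices hang from one connected set of vertices with labels greater than $b$, and each slice has $B\le m$.

\begin{lem}\label{strip}
There is a number $\theta\in[c,1]$, depending only on $k$ and $m$, such that the following holds w.h.p.\ given $|T|=n$. Every good run with $B\le qm$ satisfies
\[
|D-\theta B|+|\bar D-\theta B|\le mq^{2/3}\log^Cn .
\]
If moreover $B\ge m\log^Cn$, every crossing whose heights all exceed $J$ costs at least $cmJ$.
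\end{lem}

\begin{proof}
First take i.i.d.\ slices of law $\PP_b(\,\cdot\mid B\le m)$, and group them in \emph{cells} of $mb^3$ slices. Lemma \ref{moments}(e) gives $\PP_b(B>m)\le Cb^{-3}/m$, so (d) and (e) remain true for the conditioned law. For a cell, $B$ has mean of order $m$ and is $\prec m$. With overwhelming probability, each cell has at least $cmJ$ slices containing the label $J$. By Lemma \ref{deep}, crossing a cell above height $J$ then costs at least $cmJ$.

For a run of at most $Cq$ cells, an optimal crossing has cost $\prec mq$, which is less than $cmJ$. So it comes down to height $J$ or less in both the first and the last cell. From these two points we can descend to height $1$ and follow the outerface to the ends of the run. Hence $\bar D-D\prec m$.

It follows that $D$ is additive up to errors $\prec m$, and Lemma \ref{lln} applies. Let $\theta$ be the ratio of the means of $D$ and $B$ over the number $l$ of cells used in that lemma. Lemma \ref{deep} with $h=0$ shows that $\theta\ge c$. By \eqref{bern}, the values of $B$ on up to $Cq$ cells fluctuate by $\prec m\sqrt q$. In particular a run with $B\le qm$ has at most $Cq$ cells. An incomplete cell contributes $\prec m$. Both claims therefore hold with overwhelming probability for runs that start at a given slice.

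In $T$, take a vertex of label greater than $b$, and stop its subtree at the first vertices of label $b$. The subtrees of these vertices are i.i.d.\ of law $\PP_b$. Every good run consists of consecutive terms of such a sequence, all with $B\le m$. A union bound and Lemma \ref{cond} complete the proof.
\end{proof}

We now cut $T$ into pieces at the label $k'=\lfloor k/2\rfloor$. For these pieces $\mu\asymp k$, $\sigma^2\asymp k$, $H\asymp\sqrt n/k$ and $\eta\le Cn^{-1/10}$. Define
\begin{equation}\label{const}
L=L_{n,k}=\frac{\theta n}{\mu}\,\E_{k'}\beta\asymp\frac{n}{k^5},\qquad
\lambda=\lambda_{n,k}=\frac{2H}{g_{k'k'}}\Big(\frac L2\Big)^7\asymp\frac{n^{15/2}}{k^{44}} .
\end{equation}
By \eqref{bern} and \eqref{emp}, w.h.p.\ $\theta B(T)=L(1+O(1/q))$. In particular $B(T)<b$ and $B(T)=o(mJ)$.

\begin{prop}\label{coupling}
Under \eqref{range}, we can couple $\M$ and $\Cl$ so that $d_{GH}(L^{-1}\partial\M,\Cl)\le q^{-1/4}$ w.h.p.
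\end{prop}

\begin{proof}
\emph{The coupling.} The \emph{value} of a tip is the least integer label on the path leading to it from the root of its piece. Mark the tips of value at most $b$. By \eqref{many}, the mean number of tips of value at most $y$ in a piece is the probability that the chain started at $k'$ hits $y$ before using the loop at $k'$. This is $1/(1+g_{k'k'}R_y)$, where $R_y$ is the resistance between $y$ and $k'$. By Proposition \ref{eigen} it equals $y^7(1+O(n^{-c}))/g_{k'k'}$ for $x/J\le y\le b$.

A piece has $\prec k^2$ tips, and $ny^7/k^{11}\ge k^{1/15}J^{-7}$ in this range. So \eqref{bern} shows that the same formula, with a smaller $c$, gives w.h.p.\ the fraction of all tips that have value at most $y$.

Choose $J$ independent uniform corners of label $0$. Each belongs to the piece containing the edge that follows it, so the choice does not depend on the assembly. Since $\beta\prec1$ and $\omega\ge J^3$, w.h.p.\ they lie in distinct non-root pieces. Apply Lemma \ref{line} to these pieces. In $\Cl$, take $J$ independent uniform times to define $\mathcal S_J$, and discard the chords longer than $2b/L>1$, which are of no use. The others have rate
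\[
\Lambda=\lambda(2b/L)^7\le\log^Cn ,
\]
which matches the rate of the marked tips up to a factor $1+O(n^{-c})$. Couple values and chord lengths by their quantiles. W.h.p.\ the marked tips on the discrete subtree then correspond, edge by edge, to the chords on $\mathcal S_J$. A tip of value $y$ corresponds to a chord of length $(1+O(n^{-c}))2y/L$, and no value below $x/J$ occurs.

Let the \emph{skeleton} be the subtree of $T$ spanned by the root and the roots of the chosen pieces. The first corners of these $J$ vertices cut the contour into $q^4$ \emph{arcs}, which we group into $q^3$ \emph{windows} of $q$ consecutive arcs. Define arcs and windows on $\mathbb R/\mathbb Z$ in the same way, using the $J$ uniform times. The chosen pieces are leaves of the spanned subtree, so each cut lies between the corresponding chosen corner and the previous one. Standard estimates on uniform spacings show that w.h.p.\ every discrete arc has $B\le m$. They also show that every window holds a fraction $q^{-3}(1+O(q^{-1/3}))$ of $B(T)$, or of the circle.

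Each edge of $\mathcal S_J$ borders two arcs, the same in both models, and each chord on that edge has its ends in these arcs. Call a window \emph{clean} if it is not the first or the last, and contains no end of a chord on $\mathcal S_J$. In $T$, a clean window meets the skeleton only at labels greater than $b$. So it is a good run, with $qm/\log^Cn\le B\le qm$. By Lemma \ref{strip}:
\begin{equation}\label{clean}
\text{$D$ and $\bar D$ are $Lq^{-3}(1+O(q^{-1/3}\log^Cn))$ for every clean window.}
\end{equation}
Moreover, a crossing of a clean window that costs at most $B(T)$ comes down to height $J$ or less.

\emph{The chords.} Call a chord \emph{long} if both arcs of the circle that it subtends have length at least $1/q$, and \emph{short} otherwise. All long chords lie on $\mathcal S_J$. By \eqref{bismut} and Markov's inequality, w.h.p., up to factors $\log^Cn$:
\begin{itemize}
\item there are at most $q^{1/2}$ long chords;
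\item the smaller arcs subtended by the short chords have total length at most $q^{-1/2}$;
\item there are at most $q^2$ chords on $\mathcal S_J$, which has length of order $q^2$. So the windows that are not clean have total length at most $1/q$.
\end{itemize}
By L\'evy's modulus of continuity, a window borders a part of $\mathcal S_J$ of length at most $q^{-1}\log^Cn$. Consider the pairs formed by a long chord and another chord on $\mathcal S_J$ with ends at most three windows apart. On events of probability tending to one, their expected number is at most $q^{-1/2}\log^Cn$. So w.h.p.\ there is no such pair. Similarly, no long chord ends within three windows of the root.

Let $\mathcal G$ be the cycle with one edge of length $q^{-3}$ for each window, together with the long chords, attached to the left ends of their windows. A shortest route uses each edge and each chord at most once. The bounds above therefore show that $\Cl$ is within $q^{-1/3}\log^Cn$ of the vertex set of $\mathcal G$. We now prove the same for $L^{-1}\partial\M$. Every outer vertex is within $CLq^{-3}$ of the foot of an end of a window, so it is enough to compare the distances between these feet with those of $\mathcal G$.

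\emph{The upper bound.} The spine chain takes a loop with probability at least $c$ at each step. By \eqref{many}, w.h.p.\ every descending path of $\lceil\log^4n\rceil$ edges that starts from a label at most $b$ contains an edge with equal labels. So the path to a marked tip of value $y$ contains such an edge, with label at most $y+\log^4n+1$. By \eqref{gate}, this gives a route of length $2y(1+O(n^{-c}))$ between the two windows joined by the chord.

Now follow a shortest route of $\mathcal G$. A clean window costs at most $\bar D$, which is given by \eqref{clean}. Any other window, and the passage to or from an end of a chord, costs at most $CLq^{-3}$. The total error is at most $Lq^{-1/3}\log^Cn$.

\emph{The lower bound.} Take a cheapest sequence of moves between two of our feet. Its cost is at most $B(T)$, so its heights are less than $b$. A jump between different arcs must take place at a vertex of the skeleton with label less than $b$. Hence it either joins the first and last arcs, or joins the two arcs of a chord on $\mathcal S_J$. If that chord has value $y$, the jump has height at least $y-1$.

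The \emph{zone} of a long chord consists of its two end windows and their four neighbours. These neighbours are clean, no other chord ends in the zone, and distinct zones share no window. Suppose that the sequence enters a zone on one side of the chord and leaves it on the other. It then crosses a clean window, jumps along the chord, and crosses another clean window. Its height goes from at most $J$ to at least $y-1$ and back, at a cost of at least $2y-2J-2$. The same holds if the sequence starts or ends in the zone, since it does so at height $1$. Outside the zones, each crossing of a clean window costs at least $D$.

The cost is therefore at least $L$ times the distance in a modified graph $\mathcal G'$, defined as follows. Windows that are not clean or lie in a zone have length zero. Other windows have length $D/L$. Short chords on $\mathcal S_J$ are added with length zero, and a long chord of value $y$ has length $(2y-2J-2)_+/L$.

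Take a shortest route in $\mathcal G'$, replace each short chord by the smaller arc it subtends, and restore the lengths of $\mathcal G$. By \eqref{clean} and the three bounds above, the length grows by at most $q^{-1/3}\log^Cn$. This proves the lower bound, and the proposition.
\end{proof}

\section{Final proofs}\label{final}

Multiplying all chord lengths of $\Cl$ by $(\lambda/\lambda')^{1/7}$ gives $\mathcal C_{\lambda'}$. So the two spaces can be coupled with distances that differ by at most this factor. The following statement about the limit spaces comes from the overlap between Propositions \ref{crt} and \ref{coupling}.

\begin{lem}\label{overlap}
There are numbers $\kappa(\lambda)\asymp\lambda^{-1/15}$ such that $\kappa(\lambda)^{-1}\Cl\to\Te$ in distribution as $\lambda\to\infty$.
\end{lem}

\begin{proof}
Given a large $\lambda$, choose $k$ with $\log^{A+1/2}k\sim\lambda^{2/15}$. When $\omega\ge x$, the numbers $m$ and $\theta$ depend only on $k$. By \eqref{const}, $\lambda_{n,k}$ is then $n^{15/2}$ times a function of $k$, and it is of order $(\omega/x)^{15/2}$. So we can choose $n$ with $\lambda_{n,k}\sim\lambda$, and this choice gives $\omega/x\asymp\log^{A+1/2}k$. Both propositions apply. Put $\kappa(\lambda)=a_k\sqrt n/L_{n,k}\asymp\lambda^{-1/15}$. Since $q^{-1/4}=o(\kappa(\lambda))$, the lemma follows.
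\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Where \eqref{range} holds, define $L_{n,k}$ and $\lambda_{n,k}$ by \eqref{const}. Elsewhere give them any values of the stated orders. Take $C_1=A'/5$. Parts (ii) and (iii) follow from Proposition \ref{coupling} and the remark above. In (iii) we have $\lambda_{n,k}\to0$, so $\mathcal C_{\lambda_{n,k}}=\mathbb R/\mathbb Z$ w.h.p.

For (i), put $a_{n,k}=a_k\sqrt n$ if $n\ge k^{88/15}\log^An$, which covers $k\le n^{1/6}$ for large $n$. In this range we apply Proposition \ref{crt}. Otherwise put $a_{n,k}=L_{n,k}\kappa(\lambda_{n,k})$, which is again of order $\sqrt n\,k^{-31/15}$. Along the values of $n$ where this second definition is used, \eqref{range} holds, $\lambda_{n,k}\to\infty$ and $q^{-1/4}=o(\kappa(\lambda_{n,k}))$. So Proposition \ref{coupling} and Lemma \ref{overlap} give the convergence. Every vertex is at distance less than $k$ from $\partial\M$, and $k=o(a_{n,k})$ exactly when $k=o(n^{15/92})$. This gives the second statement of (i).

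For (iv), cut $T$ at the label $\lfloor k/2\rfloor$. Lemma \ref{moments}(b) and \eqref{bern} give $N\prec n/k+k^3$. Lemma \ref{moments}(c) and \eqref{bern} then give $B(T)\prec1+n/k^5$. The number of outer vertices is at most $B(T)$.
\end{proof}

\end{document}
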